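# A short proof of the Caldero–Keller multiplication theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the cluster multiplication theorem of Caldero and Keller, for all Dynkin quivers, all pairs of objects and every characteristic. When one factor is a shifted projective $P_i[1]$, the theorem is the identity $\dim M_i=\dim U_i+\dim (M/U)_i$, integrated over the submodules $U\subseteq M$. The mesh relations show that the shift acts on cluster characters by a change of variables. This moves every pair of indecomposables to the easy case.

## 1. The theorem and earlier proofs

Let $Q$ be a quiver of type $A$, $D$ or $E$ with vertices $1,\dots,n$, and let $k$ be a field. Write $\chi$ for the compactly supported $\ell$-adic Euler characteristic. It is computed after extending scalars, so we take $k$ algebraically closed, of any characteristic.

Modules are finite-dimensional $kQ$-modules. The simple, indecomposable projective and indecomposable injective modules are $S_i$, $P_i$ and $I_i$. Let $\mathcal D$ be the bounded derived category, $\tau$ its Auslander–Reiten (AR) translation, and $F=\tau^{-1}[1]$. The cluster category $\mathcal C$ has the same objects as $\mathcal D$, and
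$$\operatorname{Hom}_{\mathcal C}(M,N)=\bigoplus_{r\in\mathbb Z}\operatorname{Hom}_{\mathcal D}(F^rM,N).$$

For $v\in K_0(\mathcal D)$ put $x^v=\prod_i x_i^{\langle S_i,v\rangle}$, where $\langle\,,\rangle$ is the Euler form. In an exponent, an object stands for its class in $K_0(\mathcal D)$. The *cluster character* is defined on isomorphism classes of $\mathcal C$ by $X_0=1$, $X_{M\oplus N}=X_MX_N$, $X_{P_i[1]}=x_i$ and, for an indecomposable module $M$,
$$X_M=\sum_e\chi(\operatorname{Gr}_eM)\,x^{\tau e-M+e}.\tag{1}$$
Here $\operatorname{Gr}M=\bigsqcup_e\operatorname{Gr}_eM$ is the variety of submodules of $M$, decomposed by dimension vector.

Put $E(N,M)=\operatorname{Hom}_{\mathcal C}(N,M[1])$. Each $\varepsilon\in E(N,M)$ lies in a triangle
$$M\to Y_\varepsilon\to N\xrightarrow{\ \varepsilon\ }M[1].$$
Let $E(N,M)_Y=\{\varepsilon: Y_\varepsilon\cong Y\}$. This set is stable under $k^*$.

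**Theorem** (Caldero–Keller [CK, Theorem 2]). *For all objects $M,N$ of $\mathcal C$,*
$$\chi(\mathbb PE(N,M))\,X_NX_M=\sum_Y\Big(\chi(\mathbb PE(N,M)_Y)+\chi(\mathbb PE(M,N)_Y)\Big)X_Y,$$
*where $Y$ runs through the isomorphism classes of $\mathcal C$.*

The other clause of their theorem, that $X_NX_M=X_{N\oplus M}$ when $E(N,M)=0$, holds by definition.

### Earlier proofs

Caldero and Keller study which pairs of submodules of $M$ and $N$ lift to $Y_\varepsilon$. They use Calabi–Yau duality to build a correspondence between non-lifting pairs and submodules of the opposite middle terms. They then match exponents by the octahedral axiom and count points over finite fields. Palu [Pa] extended the correspondence to 2-Calabi–Yau categories, and his formula is refined in [KPQ, DXZ].

Hubery [Hu] and Xiao–Xu [XX] used Green's formula to treat affine and acyclic quivers. Xu [Xu] gave a simpler proof using AR duality and a higher associativity identity. Quantum versions have been proved with Hall algebras [CDZ] and with Lusztig's sheaves [SXX]. The geometric proof in [CEFR] concerns one-dimensional extension spaces.

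The most direct argument I know in this literature, even when specialised to Dynkin quivers, has three steps for a general pair of modules (compare [Xu, SXX]).

1. Describe, for all $U\subseteq M$ and $V\subseteq N$, the space of extensions along which $(U,V)$ lifts.
2. Compute the annihilator of this space in $\operatorname{Hom}(M,\tau N)$.
3. Interpret the annihilator through submodules of the opposite middle terms, and match the exponents.

The case $N=P[1]$ is then treated separately, and is easier.

### What is new

We show that **the easy case implies the whole theorem**, so these three steps can be dropped. The only extensions of modules whose lifting problem we consider are the split and almost split ones. We use no Calabi–Yau pairing, Hall algebra, Green's formula, octahedron or point count. We also replace the constructibility appendix of [CK] by a few lines based on Schanuel's lemma.

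The ingredients have precedents, and all are proved below.

- Lemma 1 is a minimal form of the torus argument in [CK].
- Lemma 2 and the mesh relations are due to Caldero and Chapoton [CC].
- The statement of Lemma 3 is the separate case in [Hu, XX, Xu].
- Lemma 4 is a familiar property of friezes; see [AD, ASS], and [FZ] for a quantum counterpart. Fei [Fe] deduces a general version of it *from* the multiplication theorem.

To my knowledge, the deduction in the opposite direction is new. It uses the Dynkin hypothesis of [CK], and I do not claim to reprove the later generalisations.

## 2. Standard facts

We use the following basic structure of $\mathcal D$ [Ha, Chapter I, §§4–5] and of $\mathcal C$ [BMRRT, §1], [Ke].

**(A)** Submodules of projectives are projective, and quotients of injectives are injective. Every indecomposable of $\mathcal D$ is a shifted module. The cone of a module map $f$ is $\operatorname{coker}f\oplus(\ker f)[1]$. For $Z\in\mathcal D$ we have $\operatorname{Hom}_{\mathcal D}(P_i,Z)=H^0(Z)_i$ and $\operatorname{Hom}_{\mathcal D}(Z,I_i)=H^0(Z)_i^*$.

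**(B)** We have $\tau P_i=I_i[-1]$. Each indecomposable $Z$ of $\mathcal D$ is uniquely of the form $\tau^{-r}P_i$, with $r\ge0$ if $Z$ is a module. For a suitable numbering of the vertices, its AR triangle $\tau Z\to B_Z\to Z\to\tau Z[1]$ has
$$B_Z=\bigoplus_{j\sim i,\ j<i}\tau^{-r}P_j\ \oplus\bigoplus_{j\sim i,\ j>i}\tau^{-(r-1)}P_j,$$
where $\sim$ denotes adjacency in $Q$. If $Z$ is a non-projective module, this triangle is the almost split sequence ending in $Z$.

**(C)** The category $\mathcal C$ is Hom-finite, Krull–Schmidt and triangulated, and $\mathcal D\to\mathcal C$ is a triangle functor. Its indecomposables are the $F$-orbits of indecomposables of $\mathcal D$. They are represented by the finitely many indecomposable modules and the $P_i[1]$.

In $\mathcal C$ we have $\tau Z\cong Z[1]$, so $P_i[1]\cong I_i[-1]$. Since $x^{-\tau P_i}=x^{I_i}=x_i$, we get
$$X_{P[1]}=x^{-\tau P},\qquad X_{I[-1]}=x^{I}\tag{2}$$
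for every projective $P$ and every injective $I$.

The functor $F$ strictly lowers the cohomological degree of each indecomposable, and $F^{-1}(P_j[1])=I_j[-1]$. So $H^0(F^rM)=0$ for $r\neq0$ whenever $M$ is a module or some $P_j[1]$. For such $M$, fact (A) gives
$$E(P_i[1],M)\cong\operatorname{Hom}_{\mathcal D}(P_i,M),\qquad E(M,P_i[1])\cong\operatorname{Hom}_{\mathcal D}(M,I_i).\tag{3}$$

For a constructible function $\varphi$ on a variety $T$, write $\int_T\varphi=\sum_c\chi(\varphi^{-1}(c))\,c$. Recall that $\chi(\mathbb A^d)=1$, $\chi(k^*)=0$ and $\chi(\mathbb PV)=\dim V$. We compute integrals fibre by fibre, as is always allowed over $\mathbb C$. Section 4 justifies this for our maps in every characteristic. It also shows that the sets $E(N,M)_Y$ form a finite constructible partition.

## 3. The proof

Put
$$J(N,M)=\int_{[\varepsilon]\in\mathbb PE(N,M)}X_{Y_\varepsilon},$$
$$\Delta(N,M)=J(N,M)+J(M,N)-\dim E(N,M)\,X_NX_M.$$
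The theorem says that $\Delta=0$.

**Lemma 1.** *It suffices to prove $\Delta(N,M)=0$ for indecomposable $M$ and $N$.*

*Proof.* Let $N=N'\oplus N''$, and write $E(N,M)=E'\oplus E''$ accordingly. The middle term of $(\varepsilon',0)$ is $Y_{\varepsilon'}\oplus N''$, and that of $(0,\varepsilon'')$ is $N'\oplus Y_{\varepsilon''}$.

The complement of $\mathbb PE'\sqcup\mathbb PE''$ in $\mathbb PE(N,M)$ is a $k^*$-bundle over $\mathbb PE'\times\mathbb PE''$. The middle term is constant on each fibre, because $(\varepsilon',t\varepsilon'')$ and $(\varepsilon',\varepsilon'')$ differ by an automorphism of $N$. So the complement contributes $0$, and
$$J(N,M)=X_{N''}J(N',M)+X_{N'}J(N'',M).$$
The same argument applies in the second variable. The expression $\dim E(N,M)\,X_NX_M$ also obeys this Leibniz rule in each variable. Hence so does $\Delta$. ∎

For a submodule $U\subseteq M$ put $w_M(U)=x^{\tau U-M+U}$.

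**Lemma 2.** *For every module $M$ we have $X_M=\int_{\operatorname{Gr}M}w_M$. For every almost split sequence $0\to\tau Z\to B\to Z\to0$ we have $X_{\tau Z}X_Z=X_B+1$.*

*Proof.* For an exact sequence $0\to L\to B\xrightarrow{p}Z\to0$, consider
$$\operatorname{Gr}B\to\operatorname{Gr}L\times\operatorname{Gr}Z,\qquad W\mapsto(U,V)=(W\cap L,\ pW).$$
Then $w_B(W)=w_L(U)\,w_Z(V)$. The fibre over $(U,V)$ is the set of splittings of
$$0\to L/U\to p^{-1}(V)/U\to V\to0,\tag{4}$$
so it is empty or an affine space.

If the original sequence splits, no fibre is empty. Thus $M\mapsto\int_{\operatorname{Gr}M}w_M$ is multiplicative, and by (1) it equals $X_M$.

Now let the sequence be almost split. If $V\ne Z$, the inclusion $V\to Z$ lifts to $B$. If $U\neq0$, the projection $L\to L/U$ extends to $B$. In both cases (4) splits. So the only empty fibre lies over $(0,Z)$, and this point has weight $x^{-L+\tau Z}=1$. ∎

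**Lemma 3.** *$\Delta(P_i[1],M)=0$ for every indecomposable $M$ of $\mathcal C$.*

*Proof.* If $M=P_j[1]$, both spaces in (3) vanish. So let $M$ be a module.

Under (3), a map $f:P_i\to M$ with image $L$ has middle term
$$Y_f=\operatorname{cone}f=M/L\oplus(\ker f)[1].$$
The kernel is projective, so (2) and Lemma 2 give
$$X_{Y_f}=x^{-\tau(P_i-L)}\int_{L\subseteq U\subseteq M}x^{\tau(U-L)-M+U}=x_i\int_{U\supseteq\operatorname{im}f}w_M(U).$$

A map $g:M\to I_i$ with kernel $K$ has middle term
$$Y_g=(\operatorname{cone}g)[-1]=K\oplus(\operatorname{coker}g)[-1].$$
The cokernel is injective, so
$$X_{Y_g}=x^{I_i-M+K}\int_{U\subseteq K}x^{\tau U-K+U}=x_i\int_{U\subseteq\ker g}w_M(U).$$

Integrate over $[f]$ and $[g]$, and exchange the order of integration. For fixed $U$, the classes $[f]$ with $\operatorname{im}f\subseteq U$ form $\mathbb P\operatorname{Hom}(P_i,U)$. The classes $[g]$ with $g(U)=0$ form $\mathbb P\operatorname{Hom}(M/U,I_i)$. Therefore
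$$
\begin{aligned}
J(P_i[1],M)+J(M,P_i[1])&=x_i\int_{U\in\operatorname{Gr}M}\big(\dim U_i+\dim(M/U)_i\big)\,w_M(U)\\
&=\dim M_i\cdot x_iX_M.
\end{aligned}
$$
Finally, $\dim M_i=\dim E(P_i[1],M)$ by (3). ∎

**Lemma 4.** *For every $s\in\mathbb Z$ and $a\in\mathbb R_{>0}^n$ there is $b\in\mathbb R_{>0}^n$ such that $X_{Y[s]}(a)=X_Y(b)$ for all objects $Y$.*

*Proof.* We first check the mesh relation
$$X_{\tau Z}X_Z=X_{B_Z}+1\tag{5}$$
for every indecomposable $Z$ of $\mathcal D$. Since $F$ preserves AR triangles, we may assume that $Z$ is a module or some $P_i[1]$. Lemma 2 covers the non-projective modules.

In the remaining cases, $(\tau Z,Z)$ is $(P_i[1],P_i)$ or $(I_i,P_i[1])$ in $\mathcal C$. By (3), both $E(Z,\tau Z)$ and $E(\tau Z,Z)$ are one-dimensional. The first is spanned by the class of the AR triangle, with middle term $B_Z$. The second is spanned by an isomorphism $\tau Z\to Z[1]$, with middle term $0$. So Lemma 3 gives (5).

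Call a real-valued function $\varphi$ on the isomorphism classes of $\mathcal C$ a *frieze* if it sends finite direct sums to products and satisfies
$$\varphi(\tau Z)\,\varphi(Z)=\varphi(B_Z)+1$$
for all indecomposable $Z$. Suppose that its initial values $\varphi(P_i[1])=\varphi(\tau P_i)$ are positive. By (B), this relation computes the values $\varphi(\tau^{-r}P_i)$, $r\ge0$, one at a time in lexicographic order of $(r,i)$, without subtraction. So $\varphi$ is positive everywhere and is determined by its initial values.

By (5), $Y\mapsto X_Y(a)$ is a frieze with initial values $a_i$, so it is positive. The shift preserves AR triangles, so $Y\mapsto X_{Y[s]}(a)$ is also a positive frieze. Let $b$ be its vector of initial values. The frieze $Y\mapsto X_Y(b)$ has the same initial values, so the two coincide. ∎

**Proof of the theorem.** By Lemma 1, assume that $M$ and $N$ are indecomposable. By (B) and the isomorphisms $\tau Z\cong Z[1]$, we can write $N\cong N'[s]$ in $\mathcal C$ with $N'=P_i[1]$. Put $M'=M[-s]$.

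The shift gives a linear isomorphism $E(N',M')\to E(N,M)$ carrying $E(N',M')_Y$ onto $E(N,M)_{Y[s]}$. The same holds with the arguments exchanged. So the expression defining $\Delta(N,M)$ is obtained from the one defining $\Delta(N',M')$ by replacing every character $X_Y$ with $X_{Y[s]}$.

Given $a\in\mathbb R^n_{>0}$, take $b$ as in Lemma 4. By Lemma 3,
$$\Delta(N,M)(a)=\Delta(P_i[1],M')(b)=0.$$
A Laurent polynomial that vanishes on $\mathbb R^n_{>0}$ is zero. ∎

## 4. Justification of the integrals

This section uses none of the results of Section 3.

### Constructibility

Let $G$ be the direct sum of the indecomposables of $\mathcal C$. The functor $h=\operatorname{Hom}_{\mathcal C}(G,-)$ is fully faithful, with values in finite-dimensional projective $\operatorname{End}_{\mathcal C}(G)$-modules. Since $\dim hY_\varepsilon\le\dim hM+\dim hN$, only finitely many middle terms occur.

We claim that $Y\cong Y_\varepsilon$ if and only if there are $u:M\to Y$ and $v:Y\to N$ making
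$$h(N[-1])\xrightarrow{h(\varepsilon[-1])}hM\xrightarrow{hu}hY\xrightarrow{hv}hN\xrightarrow{h\varepsilon}h(M[1])$$
exact. The triangle of $\varepsilon$ shows that the condition is necessary. Conversely, if it holds, the projective modules $hY$ and $hY_\varepsilon$ both surject onto $\ker h\varepsilon$ with kernel isomorphic to $K=\operatorname{coker}h(\varepsilon[-1])$. Schanuel's lemma gives $hY\oplus K\cong hY_\varepsilon\oplus K$. Krull–Schmidt cancellation then gives $Y\cong Y_\varepsilon$.

Exactness is expressed by the vanishing of composites and by rank conditions, so it is a constructible condition on $(u,v,\varepsilon)$. By Chevalley's theorem, the projection $E(N,M)_Y$ is constructible.

### Fibrewise integration in any characteristic

The Euler characteristic is additive, and multiplicative on products. So it suffices to check that each map used becomes a product projection over the pieces of a finite partition of its base into locally closed subvarieties. We treat each dimension vector separately, so the weights $w$ are constant.

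The bundle in Lemma 1 is a line bundle with its zero section removed, hence Zariski locally trivial.

Consider the map in Lemma 2 and the projections $([f],U)\mapsto U$ and $([g],U)\mapsto U$ in Lemma 3. In charts on the Grassmannians, their fibres are cut out of an affine or projective space by linear equations whose coefficients are regular on the base. Gaussian elimination trivialises these maps piecewise.

There remain the projections to $[f]$ and $[g]$ in Lemma 3, with fibres $\operatorname{Gr}(\operatorname{coker}f)$ and $\operatorname{Gr}(\ker g)$. Restrict to a locally closed subvariety $T$ on which the middle term is constant. There the cokernels, or the kernels, form a family of modules $(L_t)_{t\in T}$, all isomorphic to one module $L$. The spaces $\operatorname{Hom}(L,L_t)$ are solution spaces of linear equations and have constant dimension, so they form a vector bundle on $T$. An isomorphism $L\to L_t$ extends to a local section of this bundle, which is invertible near $t$. Hence the family of modules is Zariski locally trivial, and so is its family of Grassmannians. ∎
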